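\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\KL}{KL}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\def \P {\mathbb{P}}
\def \EE {\mathcal{E}}
\def \FF {\mathcal{F}}
\def \cS {\mathcal{S}}
\def \e {\varepsilon}
\def \d {\delta}
\def \s {\sigma}
\def \ee {\mathrm{e}}
\def \Id {\mathrm{Id}}
\def \MI {\mathbf{I}}
\def \Ent {\mathbf{H}}
\def \tran {\mathsf{T}}
\def \ind {\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
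\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Norms of random matrices: one entry per outlier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many entries of a random matrix are to blame for its large norm? Rebrova and Vershynin
proved that an $n \times n$ matrix with i.i.d. entries of zero mean and unit variance has norm
$O_\e(\sqrt n)$ once a suitable $\e n \times \e n$ submatrix is zeroed out. We show that zeroing
out just $\e n$ entries gives the optimal bound $O(\sqrt{n/\e})$, and that the entries need not be
identically distributed. More generally, consider any matrix with independent mean zero entries,
and a level $t$ well above the root mean square lengths of its rows and columns. Then the norm can be
reduced to $(1+o(1))t$ by zeroing out, on average, $1+o(1)$ entries for each singular value above
$t$. This matches the best low-rank correction. We also find the optimal dependence on $\e$ for
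matrices with entries of size $O(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{How local is a local problem?}
Suppose we know that a defect of a large structure can be repaired inside a small region. The
next thing to ask is how much of that region has to be touched, and whether the size of the
cheapest repair can be read off from the defect itself. We study these questions for the operator
norm of a random matrix.

Let $A$ be an $n \times n$ matrix with i.i.d. entries of zero mean and unit variance. If the
entries have heavy tails, $\|A\|$ can be much larger than $\sqrt n$. E.~Rebrova and R.~Vershynin
\cite[Theorem~1.1]{RV} showed that this defect is local. With probability at least
$1-7\exp(-\e n/12)$, zeroing out some $\e n \times \e n$ submatrix brings the norm down to
$C \ln(\e^{-1}) \sqrt{n/\e}$. V.~Jain, A.~Sah and M.~Sawhney \cite{JSS} removed the logarithm,
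which gives the optimal order for the worst distribution. They also treated symmetric matrices and
found the submatrix in polynomial time. Both results assume identical distribution, and both
change up to $\e^2 n^2$ entries.

\subsection{Main results}
Our first result reduces the number of changed entries from quadratic to linear.
Here and below $C$ and $c$ are positive absolute constants.

\begin{theorem}[Few entries]\label{thm: few}
Let $A$ be an $n \times n$ random matrix with independent entries of zero mean and variance at most
$1$, and let $\e \in (0,1]$. With probability at least $1-\exp(-\e n)$, one can zero out at most
$\e n$ entries of $A$ so that the resulting matrix satisfies
$$
\|\tilde A\| \le C \sqrt{n/\e}.
$$
\end{theorem}

Any $\e n$ entries fit in an $\e n \times \e n$ submatrix, and zeroing out a submatrix at most
doubles the norm. So Theorem~\ref{thm: few} contains the norm bounds of \cite{RV, JSS}. It also
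answers Question~1 of \cite[Section~11]{RV}, on entries with different distributions. A version for
symmetric matrices follows by applying it to the upper triangular part.

Theorem~\ref{thm: few} is optimal only for the worst distribution. What is the cost of regularizing
a \emph{given} random matrix? Define
\begin{align*}
R_t(A) &:= \text{the least number of entries to zero out to get norm at most } t,\\
N_t(A) &:= \text{the number of singular values of $A$ larger than } t.
\end{align*}
Changing $k$ entries is a perturbation of rank at most $k$, so every matrix satisfies
$$
R_t(A) \ge N_t(A).
$$
For deterministic matrices this is far from an equality, as the all-ones matrix shows. For random
matrices it turns out to be asymptotically sharp, whatever the shape of the matrix and the
distributions of its entries. The only parameter that matters is
$$
\s(A)^2 := \max \Big( \max_i \sum_j \E A_{ij}^2, \; \max_j \sum_i \E A_{ij}^2 \Big).
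$$

\begin{theorem}[One entry per outlier]\label{thm: main}
Let $A$ be an $m \times n$ random matrix with independent mean zero entries. Let $\d \in (0,1]$ and
$t \ge (C/\d)^C \s(A)$. Then
$$
\E \big( R_{(1+\d)t}(A) - N_t(A) \big)_+ \le \d \, \E N_t(A).
$$
In particular,
$$
\E N_{(1+\d)t}(A) \le \E R_{(1+\d)t}(A) \le (1+\d) \E N_t(A).
$$
\end{theorem}

\begin{remark}[Optimality]
The level $t$ has to be at least of order $\s(A)$. A single row of $n$ random signs has
$\s(A) = \sqrt n$ and $N_t \le 1$, but $R_t \ge n-t^2$. Next, the factor $1+\d$ in front of $\E N_t$
can not be replaced by $1$. Take a $1 \times 2$ matrix whose entries equal $\pm 3t$ with a small
probability $p/2$ each and vanish otherwise. Then $\E R_{2t} = 2p$, while $\E N_t = 2p-p^2$.
\end{remark}

\begin{remark}[The constant in Theorem~\ref{thm: few}]
Let $A$ be as in Theorem~\ref{thm: few} and let $\e$ be small. Since $N_t(A) \le \|A\|_F^2/t^2$,
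Theorem~\ref{thm: main} gives the norm $(1+C\e^c)\sqrt{n/\e}$ at the cost of at most $\e n$ entries
on average. The leading constant $1$ is sharp. To see this, take $\e'>\e$ and symmetric entries of
magnitude $\sqrt{n/\e'}$ that are nonzero with probability $\e'/n$.
\end{remark}

\subsection{What if we know more about the entries?}
When the variances are bounded, the best achievable norm can be computed, up to a constant factor,
from the rows and columns alone.

\begin{theorem}[Rows and columns decide]\label{thm: lines}
Let $A$ and $\e$ be as in Theorem~\ref{thm: few}, and let $t \ge \sqrt n$. Suppose the expected
number of rows and columns of $A$ with Euclidean norm larger than $t$ is at most $c \e n$. Then
$R_{Ct}(A) \le \e n$ with probability at least $1-\exp(-\e n)$.
\end{theorem}

Theorem~\ref{thm: few} follows from this by Chebyshev's inequality. The hypothesis is necessary up
to the value of $c$. Indeed, suppose the expected number of rows with norm larger than $t$ is at
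least $10 \e n$. By Chernoff's inequality, with probability at least $1-\exp(-\e n)$ there are more
than $\e n$ of them, and then every $\e n \times \e n$ submatrix misses one.

Question~5 of \cite[Section~11]{RV} asks if the norm can be reduced to $C \ln(\e^{-1}) \sqrt n$ when
the entries are $O(\sqrt n)$. The answer is yes, and the true order is smaller.

\begin{corollary}[Bounded entries]\label{cor: bounded}
In Theorem~\ref{thm: few}, assume also that $\e \le 1/6$ and $|A_{ij}| \le K \sqrt n$ for some
$K \ge 1$. Then the conclusion holds with
$$
\|\tilde A\| \le CK \sqrt{\frac{\ln \e^{-1}}{\ln\ln \e^{-1}}} \cdot \sqrt n.
$$
\end{corollary}

This dependence on $\e$ is optimal. Let the entries equal $\pm \sqrt n$ with probability $1/2n$
each and vanish otherwise. For an integer $1 \le u \le n$, a row has norm at least $\sqrt{un}$ with
probability at least $u^{-u}/\ee$, and the necessity argument above applies.

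\subsection{Other related results}
Regularization goes back to the work of U.~Feige and E.~Ofek \cite{FO} on sparse random graphs,
which was extended by C.~Le, E.~Levina and R.~Vershynin \cite{LLV}. E.~Rebrova \cite{Reb} studied
the removal of the heaviest rows and columns of a matrix with i.i.d. symmetric entries. For the
norms of inhomogeneous matrices without regularization, see \cite{BvH, LvHY, BBK}.

Several ingredients of our proofs are borrowed. Grothendieck's inequality was used for
regularization in \cite{LLV, RV, JSS}. The splitting into light and heavy entries is due to J.~Kahn
and E.~Szemer\'edi \cite{FKS}. Lemma~\ref{lem: barrier} is a variant of the barrier method of
J.~Batson, D.~Spielman and N.~Srivastava \cite{BSS}. That method was applied to random vectors in
\cite{SV}, and M.~Charikar, J.~Steinhardt and G.~Valiant \cite[Appendix~B]{CSV} used it to discard
bad samples under two moments. Bounding the effect of an adaptive choice by mutual information
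follows \cite{RZ, XR}, and describing a set through a small sample is the idea behind graph
containers \cite{KW, Sap}. We quote a rounding theorem of R.~Kyng, K.~Luh and Z.~Song \cite{KLS},
which refines the solution of the Kadison--Singer problem \cite{MSS}. For
Theorem~\ref{thm: lines} we also quote an estimate of F.~Benaych-Georges, C.~Bordenave and
A.~Knowles \cite{BBK}.

\section{The method}

\subsection{Deletion is dual to truncation}
Let us allow each entry to be deleted fractionally. This is a convex problem. Its dual asks, roughly,
for a bound on
\begin{equation}\label{eq: dual informal}
\sum_{i,j} \min(A_{ij} Z_{ij}, 1) - t \|Z\|_*
\end{equation}
over all matrices $Z$, where $\|\cdot\|_*$ is the nuclear norm. Without the minimum we would just be
testing whether $\|A\| \le t$. The truncation at $1$ makes the sum concentrate under two moments.

\subsection{A roadmap of the proof}
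In Section~\ref{s: fractional} we set up the duality and round fractional solutions. In
Section~\ref{s: dual} we bound the expected supremum of \eqref{eq: dual informal} by
$C \E\|A\|_F^2/t^2$. A plain union bound would lose a logarithm there, so we use a different
exponential moment for each entry.

These steps lose constant factors, and we apply them only to small pieces of $A$. To locate the
pieces, we show in Section~\ref{s: rows} that removing $O_\d(\E N_t)$ \emph{rows} reduces the norm
to $(1+\d)t$. The rows depend on $A$, so Section~\ref{s: dual} does not apply to them directly. In
Section~\ref{s: resampling} we therefore hide a small random fraction of the entries, choose the
rows without looking at them, and use the hidden entries as a fresh sample. Section~\ref{s: main}
shows that the only significant cost comes from small clusters of large entries. Almost every such
cluster is repaired by one deletion and accounts for one singular value.
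Section~\ref{s: flat} proves Theorem~\ref{thm: lines} and its consequences.

\section{Preliminaries}

\subsection{Notation}
We write $a \lesssim b$ for $a \le Cb$. The symbol $\circ$ denotes the entrywise product and
$\preceq$ the positive semidefinite order. For a set $S$ of positions, $X_S$ is the matrix that
agrees with $X$ on $S$ and vanishes elsewhere. For a set $I$ of rows, $X_I := X_{I \times [n]}$. The
$i$-th row of $X$, written as a column vector, is $X_i$.

A \emph{line} is a row or a column. We view the lines as the vertices of a complete bipartite
graph, and the positions of the entries as its edges $e = ij = ji$. For a random matrix, $v_{ij}$
denotes the variance of the entry $ij$. We put $v_{ij} = 0$ if $i$ and $j$ are both rows or both
columns.

\subsection{Singular values}
We will use the standard inequalities
\begin{equation}\label{eq: weyl}
N_{s+t}(X+Y) \le N_s(X) + N_t(Y), \qquad N_t(X) \le \|X\|_F^2/t^2,
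\end{equation}
and the fact that multiplying by contractions does not increase $N_t$. If $X$ and $Y$ have disjoint
supports, then also $R_{s+t}(X+Y) \le R_s(X) + R_t(Y)$.

By the singular value decomposition, a seminorm of $Z$ is at most $a\|Z\|_*$ as soon as it is at
most $a$ for $Z = xy^\tran$ with unit vectors $x,y$. Together with the Cauchy--Schwarz inequality,
this shows that if all columns of $X$ have norm at most $\rho$, then
\begin{equation}\label{eq: mixed}
\sum_{\text{rows } i} \Big( \sum_j X_{ij}^2 Z_{ij}^2 \Big)^{1/2} \le \rho \|Z\|_*.
\end{equation}

\subsection{Information}
We write $\Ent$, $\MI$ and $\KL$ for entropy, mutual information and relative entropy. Let $L,M$ be
discrete random variables, jointly distributed with a random matrix $B$. For every fixed
distribution $\pi$,
\begin{equation}\label{eq: info}
\MI(L;B) \le \E \KL\big( \mathrm{law}(L \mid B) \,\|\, \pi \big), \qquad
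\MI(L;B) \le \MI(M;B) + \Ent(L \mid M).
\end{equation}
If $\E \exp f(\ell,B) \le 1$ for every fixed $\ell$, the Donsker--Varadhan formula gives
\begin{equation}\label{eq: DV}
\E f(L,B) \le \MI(L;B).
\end{equation}

\section{Fractional deletion}\label{s: fractional}

\subsection{Duality}
Let $X$ be an $m \times n$ matrix and $T,\rho>0$. The fractional costs of deleting rows and of
deleting entries are
\begin{align*}
D_T(X) &:= \min \Big\{ \sum_i \alpha_i : \; \|\diag(1-\alpha) X\| \le T \Big\}, \\
\Phi_{T,\rho}(X) &:= \min \Big\{ \sum_e \alpha_e : \; \|(1-\alpha) \circ X\| \le T, \;
   \max_{\text{lines } i} \sum_{e \ni i} (1-\alpha_e) X_e^2 \le \rho^2 \Big\},
\end{align*}
where all coordinates of $\alpha$ lie in $[0,1]$. Let
$\psi(x) := \min(x,1) = \min_{a \in [0,1]} (a + (1-a)x)$. Given an $m \times n$ matrix $Z$ and
numbers $\lambda_i \ge 0$ indexed by the lines, put
$$
\psi_e(X) := \psi\big( X_e Z_e + (\lambda_i+\lambda_j) X_e^2 \big), \qquad e = ij.
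$$
Both problems are convex, and they are strictly feasible for $\alpha$ near $1$. Since the nuclear
norm is dual to the operator norm, Lagrange duality gives
\begin{align}
D_T(X) &= \max_Z \Big[ \sum_i \psi(\ip{X_i}{Z_i}) - T\|Z\|_* \Big], \label{eq: dual rows}\\
\Phi_{T,\rho}(X) &= \max_{Z,\lambda} \Big[ \sum_e \psi_e(X) - T\|Z\|_* - \rho^2 \|\lambda\|_1 \Big].
\label{eq: dual entries}
\end{align}
Moreover, optimal $\alpha$ and $(Z,\lambda)$ for the second problem form a saddle point, so
\begin{equation}\label{eq: saddle}
\psi_e(X) = \alpha_e + (1-\alpha_e)\big( X_e Z_e + (\lambda_i+\lambda_j) X_e^2 \big)
\quad \text{for all } e = ij.
\end{equation}

\subsection{Rounding}
Rows are easy to round. Deleting those with $\alpha_i > a$, where $0<a<1$, gives a set $I$ with
\begin{equation}\label{eq: round rows}
|I| \le D_T(X)/a, \qquad \|X_{I^c}\| \le T/(1-a).
\end{equation}
For entries we need the following result.

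\begin{theorem}[Kyng--Luh--Song \cite{KLS}]\label{thm: KLS}
Let $\zeta_e$ be finitely many independent real random variables with finite supports, and let $u_e$
be vectors. There are values $z_e$ in the supports of $\zeta_e$ such that
$$
\Big\| \sum_e (z_e - \E \zeta_e) u_e u_e^\tran \Big\|
\le 4 \Big\| \sum_e \Var(\zeta_e) \|u_e\|_2^2 \, u_e u_e^\tran \Big\|^{1/2}.
$$
\end{theorem}

\begin{lemma}[Rounding]\label{lem: rounding}
If $\rho \le T$, then $R_{15T}(X) \le 15 \, \Phi_{T,\rho}(X)$.
\end{lemma}

\begin{proof}
Assume $T=1$. Let $\alpha$ be optimal and $\Phi := \sum_e \alpha_e$. Note that
$(1-\alpha_e)|X_e| \le 1$. If $\Phi \le 1/2$, then all $|X_e| \le 2$, so
$\|X\| \le 1 + \sum_e \alpha_e |X_e| \le 2$ and no deletion is needed.

Let $\Phi > 1/2$. Take orthonormal vectors $b_i$ indexed by the lines, and one more vector $b_0$,
which will count the deletions. For the entry $e$ in row $i$ and column $j$, put
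$$
u_e := |X_e|^{1/2} \big( b_i + \mathrm{sign}(X_e) b_j \big) + \Phi^{-1/2} b_0,
$$
and let $\zeta_e$ be Bernoulli with mean $\alpha_e$. We have $\|u_e\|_2^2 = 2|X_e| + \Phi^{-1}$ and
$$
u_e u_e^\tran \preceq 3|X_e| (b_i b_i^\tran + b_j b_j^\tran) + 3 \Phi^{-1} b_0 b_0^\tran.
$$
So the matrix on the right side in Theorem~\ref{thm: KLS} is dominated by a diagonal matrix. Its
entries at a line $i$ and at $0$ are
\begin{gather*}
3 \sum_{e \ni i} \alpha_e (1-\alpha_e) (2|X_e| + \Phi^{-1}) |X_e| \le 9, \\
3 \sum_e \alpha_e (1-\alpha_e) (2|X_e| + \Phi^{-1}) \Phi^{-1} \le 12.
\end{gather*}
We obtain a set $S$ with $\|\sum_e (\ind_{e \in S} - \alpha_e) u_e u_e^\tran\| \le 14$. The block of
this matrix indexed by rows and columns is $X_S - \alpha \circ X$, so $\|X - X_S\| \le 15$. Its
$(0,0)$ entry is $(|S| - \Phi)/\Phi$, so $|S| \le 15\Phi$.
\end{proof}

\section{Bounding the dual problem}\label{s: dual}

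\subsection{From matrices to signs}
Given $(Z,\lambda)$, use the singular value decomposition to write $Z_{ij} = \ip{u_i}{u_j}$, with
vectors $u_i$ indexed by the lines and $\sum_i \|u_i\|_2^2 = 2\|Z\|_*$. Define the \emph{weights}
\begin{equation}\label{eq: weights}
w_i := \|u_i\|_2^2 + \lambda_i, \qquad \text{so that} \quad \sum_i w_i = 2\|Z\|_* + \|\lambda\|_1.
\end{equation}
Let $\bar\psi_e(X) := 1$ if $|X_e|>1$, and $\bar\psi_e(X) := \psi_e(X)$ otherwise. Thus
$\psi_e \le \bar\psi_e \le 1$.

Let $\varphi(z) := z+z^2$ for $|z| \le 1$, and $\varphi(z) := 1$ otherwise. For $\theta>0$ we have
$\ee^{\theta\varphi(z)} \le 1 + \theta z + \ee^{2\theta} z^2$. This follows from the power series if
$|z| \le 1$, and from $\ee^{2\theta} - \theta \ge \ee^\theta$ otherwise. Hence every mean zero random
variable $z$ satisfies
\begin{equation}\label{eq: mgf}
\E \ee^{\theta \varphi(z)} \le \exp\big( \ee^{2\theta} \E z^2 \big).
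\end{equation}

\begin{lemma}[Light and heavy entries]\label{lem: light heavy}
Fix $X$, $Z$, $\lambda$ and a set $\EE$ of edges. Let $W_i \ge \max(w_i,1)$ and
$1 \le c_e \le \min(W_i,W_j)$ for $e = ij \in \EE$. Then there are independent random signs $\xi_i$
with $(\E \xi_i)^2 = w_i/W_i$ such that
$$
\sum_{e \in \EE} \bar\psi_e(X) \le
2 \E_\xi \sum_{e = ij \in \EE} c_e \, \varphi\Big( \frac{\xi_i \xi_j X_e \sqrt{W_i W_j}}{c_e} \Big).
$$
\end{lemma}

\begin{proof}
Put $y_e := X_e \sqrt{W_i W_j}$. Call $e \in \EE$ light if $|y_e| \le c_e$, and heavy otherwise. A
heavy edge contributes at most $1$ to the left side and $2c_e$ to the right side. A light edge has
$|X_e| \le 1$, so
$$
\bar\psi_e(X) \le X_e \ip{u_i}{u_j} + (W_i+W_j) X_e^2 \le X_e \ip{u_i}{u_j} + 2y_e^2/c_e.
$$
Grothendieck's inequality holds with a constant smaller than $2$. It gives numbers
$x_i = \pm\sqrt{w_i}$ such that
$\sum_{\text{light}} X_e \ip{u_i}{u_j} \le 2 \sum_{\text{light}} X_e x_i x_j$. Choose
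$\E \xi_i = x_i/\sqrt{W_i}$. Then $X_e x_i x_j = \E_\xi \xi_i \xi_j y_e$, and the lemma follows.
\end{proof}

\subsection{A bound through the Frobenius norm}

\begin{proposition}[Dual bound]\label{prop: dual}
Let $B$ have independent mean zero entries, and let $\s(B) \le \tau$. There is a random variable
$\Xi = \Xi(B) \ge 0$ with $\E \Xi \lesssim \tau^{-2} \E\|B\|_F^2$ such that
$$
\sum_{e \in I \times J} \psi_e(X) \le \Xi + C\tau \|Z\|_* + C\tau^2 \|\lambda\|_1.
$$
This holds simultaneously for all $Z$ and $\lambda$, all sets $I$ of rows and $J$ of columns, and all
matrices $X$ obtained from $B$ by zeroing out some entries of magnitude larger than $\tau$.
\end{proposition}

\begin{proof}
By rescaling, assume $\tau=1$. Replacing $Z$ by $Z_{I \times J}$ does not increase $\|Z\|_*$, and
it makes the terms outside $I \times J$ nonnegative. Also $\psi_e(X) \le \bar\psi_e(B)$. So we can
take
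$$
\Xi := \sup_{Z,\lambda} \Big[ \sum_e \bar\psi_e(B) - C\|Z\|_* - C\|\lambda\|_1 \Big].
$$
By monotone convergence, it is enough to bound the expected maximum over a finite family of pairs
$(Z,\lambda)$ that contains $(0,0)$. In view of \eqref{eq: weights}, it thus suffices to prove that
\begin{equation}\label{eq: goal}
\E \sum_e \bar\psi_e(B) \lesssim \Theta := \E\|B\|_F^2 + \E \sum_i w_i
\end{equation}
whenever $(Z,\lambda)$ is a function of $B$ with finitely many values.

\medskip
{\bf Step 1: Rounding the weights.}
Let $a_i \ge 0$ be the least integer with $2^{a_i} \ge w_i$. If $a_i \ge 1$, then
$2^{a_i} \le 2w_i$. Let $\gamma_i$ be i.i.d., independent of $B$, with
$\P\{\gamma_i = l\} = \frac34 4^{-l}$ for $l = 0,1,\ldots$ Put
$$
l_i := \max(a_i,\gamma_i), \qquad W_i := 2^{l_i}, \qquad h_i := \sum_j \min(v_{ij} W_j, 1).
$$
The noise $\gamma_i$ hides the location of the large weights. For a fixed integer $a \ge 1$, the law
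of $\max(a,\gamma_i)$ has density at most $\frac43 4^a$ with respect to the law of $\gamma_i$. So for
every integer $a \ge 0$,
\begin{equation}\label{eq: noise}
\KL\big( \max(a,\gamma_i) \,\|\, \gamma_i \big) \le 2a.
\end{equation}
Since $W_j \le 2^{\gamma_j} + 2w_j$ and $\sum_i v_{ij} \le 1$, we have
\begin{equation}\label{eq: sum h}
\E \sum_i h_i \lesssim \Theta.
\end{equation}
Let $\EE$ be the set of edges $ij$ with $v_{ij} \max(W_i,W_j) \le 1$. There are at most $\sum_i h_i$
other edges, so their contribution to \eqref{eq: goal} is $O(\Theta)$.

\medskip
{\bf Step 2: Choosing the scales.}
We would like to use the scale $\min(h_i,W_i)$ at the line $i$. But the numbers $h_i$ carry too much
information about $B$, so we estimate them from small samples. For each $s \ge 1$, let $\Omega_s$
contain each line with probability $2^{-s/2}$, independently of everything else. Put
$$
h_i^{(s)} := 2^{s/2} \sum_{j \in \Omega_s, \; l_j > s} \min(v_{ij} W_j, 1), \qquad
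U_s := \{ i : h_i^{(s)} \ge 2^s \}.
$$
Let $s_i$ be the largest $s \in \{0,\ldots,l_i\}$ such that $i \in U_1 \cap \cdots \cap U_s$, where
the condition is void for $s=0$. Put $c_i := 2^{s_i}$, and $c_e := \min(c_i,c_j)$ for $e = ij$.

Condition on $B$ and $\gamma$. Then $h_i^{(s)}$ has mean in $[h_i - 2^s, h_i]$ and variance at most
$2^{s/2} h_i$. By Chebyshev's inequality,
\begin{align}
\P_\Omega\{i \in U_s\} &\le 4h_i 2^{-3s/2} \quad \text{if } 2^s > 2h_i, \label{eq: cheb 1}\\
\P_\Omega\{i \notin U_s\} &\le 4 \cdot 2^{s/2}/h_i \quad \text{if } 2^s \le h_i/4. \label{eq: cheb 2}
\end{align}
From \eqref{eq: cheb 1} and \eqref{eq: sum h} we get
\begin{equation}\label{eq: containers}
\sum_{s \ge 1} 2^s \E|U_s| \lesssim \E \sum_i h_i \lesssim \Theta.
\end{equation}
Next, either $c_i = W_i$, or $c_i = 2^{s-1}$ for some $s \ge 1$ with $i \notin U_s$. In the second
case, $h_i/c_i \le 8$ unless \eqref{eq: cheb 2} applies. Summing over $s$, and using also
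$c_i \ge 1$, we find that $\E_\Omega (h_i/c_i) \lesssim h_i/W_i + \min(h_i,1)$. Hence
$\E_\Omega (W_i h_i/c_i) \lesssim 2^{\gamma_i} h_i + w_i$. Since $\gamma_i$ is independent of $h_i$,
\begin{equation}\label{eq: variance}
\E \sum_{e = ij \in \EE} \frac{v_{ij} W_i W_j}{c_e} \le \E \sum_i \frac{W_i h_i}{c_i} \lesssim \Theta.
\end{equation}

\medskip
{\bf Step 3: One scale at a time.}
Given $B$, $\gamma$ and all $\Omega_s$, draw the signs $\xi_i$ from Lemma~\ref{lem: light heavy}. For
$s \ge 0$, let $L_s$ be the following record: the set $\{i : s_i \ge s\}$, and for each line $i$ in it
the triple $(l_i, \xi_i, \ind_{s_i = s})$. This record determines the edges $e \in \EE$ with
$c_e = 2^s$. So we can define
$$
f_s(L_s,B) := \sum_{e = ij \in \EE, \; c_e = 2^s}
\Big[ \varphi\big( 2^{-s} \xi_i \xi_j B_e \sqrt{W_i W_j} \big) - 8 \cdot 4^{-s} v_{ij} W_i W_j \Big].
$$
By independence and \eqref{eq: mgf} with $\theta=1$, we have $\E \exp f_s(\ell,B) \le 1$ for every
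fixed record $\ell$. Now Lemma~\ref{lem: light heavy}, \eqref{eq: DV} and \eqref{eq: variance} yield
$$
\E \sum_{e \in \EE} \bar\psi_e(B) \lesssim \Theta + \sum_{s \ge 0} 2^s \, \MI(L_s;B).
$$

\medskip
{\bf Step 4: Counting the information.}
The record $L_0$ is a function of $(l,\Omega_1,\xi)$. In \eqref{eq: info}, compare the law of this
triple given $B$ with the law of $(\gamma,\Omega_1,\xi')$, where $\xi'$ are independent uniform
signs. A sign with mean $x$ has relative entropy at most $x^2$ with respect to a uniform sign. The
chain rule, the convexity of $\KL$ and \eqref{eq: noise} give
$$
\MI(L_0;B) \le \E \sum_i (2a_i + w_i) \lesssim \Theta.
$$

For $s \ge 1$, let $M_s$ consist of $\Omega_s$ and the numbers $\max(l_j,s)$, $j \in \Omega_s$.
Compare its law given $B$ with the law it would have if all $a_j$ were zero. The lines with
$a_j \le s$ make no difference, so by \eqref{eq: noise},
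$$
\sum_{s \ge 1} 2^s \, \MI(M_s;B) \le \E \sum_j \sum_{1 \le s < a_j} 2^s \cdot 2^{-s/2} \cdot 2a_j
\lesssim \E \sum_j w_j.
$$
Finally, $M_s$ determines $U_s$, and $U_s$ contains $\{i : s_i \ge s\}$. So given $M_s$, the record
$L_s$ has a prefix code with $O(1 + (l_i-s)_+)$ bits for each $i \in U_s$. We have
$(l_i-s)_+ \le \gamma_i + (a_i-s)_+$, and $\gamma_i$ is independent of the event $\{i \in U_s\}$.
Using \eqref{eq: containers}, we obtain
$$
\sum_{s \ge 1} 2^s \, \Ent(L_s \mid M_s)
\lesssim \sum_{s \ge 1} 2^s \E|U_s| + \E \sum_i \sum_{s \ge 1} 2^s (a_i-s)_+ \lesssim \Theta.
$$
By \eqref{eq: info}, this proves \eqref{eq: goal}.
\end{proof}

\section{Removing rows}\label{s: rows}

We now bring in the singular values. The goal of this section is to reach the right norm, with an
almost sharp constant, by removing whole rows.

\begin{lemma}[Barrier]\label{lem: barrier}
Let $z_1,\ldots,z_p$ be square integrable random vectors adapted to a filtration $(\FF_l)$. Let
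$M_l := \E[z_l z_l^\tran \mid \FF_{l-1}]$, $M := \sum_l M_l$ and $b>0$. There is a random set
$J \subset [p]$ such that
$$
\sum_{l \notin J} z_l z_l^\tran \preceq b \, \Id + 2M, \qquad \E|J| \le 8b^{-1} \E \tr M.
$$
\end{lemma}

\begin{proof}
Start with $H_0 := b\,\Id$. At step $l$, let $G_l := (H_{l-1} + 2M_l)^{-1}$. If
$z_l^\tran G_l z_l \le 1/2$, set $H_l := G_l^{-1} - z_l z_l^\tran$. Otherwise put $l$ in $J$ and set
$H_l := G_l^{-1}$. All $H_l$ are positive definite, which proves the first claim. The function
$\ln\det$ is concave, and $\ln(1-x) \ge -3x/2$ on $[0,1/2]$. So in both cases
$$
\ln\det H_l - \ln\det H_{l-1} \ge 2\tr(G_l M_l) - \tfrac32 z_l^\tran G_l z_l.
$$
The left sides add up to at most $2b^{-1} \tr M$. Taking expectations gives
$\E \sum_l \tr(G_l M_l) \le 4b^{-1} \E \tr M$. By Markov's inequality,
$\P\{l \in J\} \le 2 \E \tr(G_l M_l)$.
\end{proof}

\begin{proposition}[Removing rows]\label{prop: rows}
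Let $A$ have independent mean zero entries, let $0 < \d \le 1/10$, and assume $\s(A) \le \d^2$.
There is a set of rows $I = I(A)$ such that
$$
\|A_{I^c}\| \le 1 + C\d, \qquad \E|I| \le 6\d^{-1} \E N_1(A).
$$
\end{proposition}

\begin{proof}
Put $\nu := \E N_1(A)$ and $\Sigma_i := \E A_i A_i^\tran$, so that $\sum_i \Sigma_i \preceq \d^4 \Id$.
Let $\pi$ be a uniformly random ordering of the $m$ rows, independent of $A$. We process the first
$p := \lceil (1-\d)m \rceil$ of them.

\medskip
{\bf Step 1: Freezing the top directions.}
Let $u := (1+2\d)^2$. We construct matrices $0 = S_0 \preceq S_1 \preceq \cdots \preceq S_p \preceq u\,\Id$.
Let $Q_l$ be the orthogonal projection onto the kernel of $u\,\Id - S_l$. At step $l$, put
$$
z_l := Q_{l-1} A_{\pi(l)}, \qquad r_l := A_{\pi(l)} - z_l, \qquad
S_l := S_{l-1} + \theta_l r_l r_l^\tran,
$$
where $\theta_l$ is the largest number in $[0,1]$ for which $S_l \preceq u\,\Id$. Since
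$Q_{l-1} r_l = 0$, the projections $Q_l$ increase, and their rank grows whenever $\theta_l<1$. So the
number of such steps is at most $q := \rank Q_p$.

Since $\sum_l r_l r_l^\tran \succeq S_p$, the matrix with rows $r_l$ has at least $q$ singular values
larger than $1+\d$. Thus \eqref{eq: weyl} gives $q \le N_1(A) + \d^{-2} \sum_l \|z_l\|_2^2$. Given
$\pi$ and the earlier rows, $z_l$ has second moment matrix $M_l = Q_{l-1} \Sigma_{\pi(l)} Q_{l-1}$.
With $M := \sum_l M_l$, we get
$$
\E \sum_l \|z_l\|_2^2 = \E \tr M \le \E \sum_l \tr(Q_p \Sigma_{\pi(l)}) \le \d^4 \E q.
$$
Hence $\E q \le \nu + \d^2 \E q$, and so $\E q \le 2\nu$.

Apply Lemma~\ref{lem: barrier} with $b = \d^2$. It gives $\E|J| \le 16\d^2 \nu \le \nu$. Call a step
$l$ bad if $\theta_l<1$ or $l \in J$, and good otherwise. The number $\beta$ of bad steps satisfies
$\E \beta \le 3\nu$. Moreover,
\begin{equation}\label{eq: good steps}
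\sum_{\text{good}} r_l r_l^\tran \preceq (1+2\d)^2 \Id, \qquad
\sum_{\text{good}} z_l z_l^\tran \preceq \d^2 \Id + 2M.
\end{equation}

\medskip
{\bf Step 2: Averaging over the order.}
Fix $A$ and a unit vector $y$. Given $\pi(1),\ldots,\pi(l-1)$, the projection $Q_{l-1}$ is fixed and
$\pi(l)$ is uniform among at least $\d m$ rows. Hence $\E_\pi y^\tran M_l y \le \d^4/(\d m)$, and
$\E_\pi y^\tran M y \le \d^3$. For any unit vector $x$, \eqref{eq: good steps} now gives
$$
\E_\pi \Big| \sum_{\text{good}} x_{\pi(l)} \ip{A_{\pi(l)}}{y} \Big|
\le 1 + 2\d + (\d^2 + 2\d^3)^{1/2} \le 1+4\d.
$$
Use $\psi \le 1$ for the bad steps and $\psi(x) \le x$ for the good ones. For every fixed $Z$ we obtain
$$
\frac pm \sum_i \psi(\ip{A_i}{Z_i}) = \E_\pi \sum_{l \le p} \psi(\ip{A_{\pi(l)}}{Z_{\pi(l)}})
\le \E_\pi \beta + (1+4\d)\|Z\|_*.
$$
By \eqref{eq: dual rows}, $D_T(A) \le 2\E_\pi \beta$ for $T = (1+4\d)/(1-\d)$. It remains to apply
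\eqref{eq: round rows} with $a = \d$.
\end{proof}

\section{From rows to entries: resampling}\label{s: resampling}

In this section and the next, $A$ has independent mean zero entries and $0 < \d \le 1/10$. We put
$$
\eta := \d^2, \qquad L := 4/\d^3, \qquad \rho := \d/(2L), \qquad \tau := \d^{C_0}, \qquad
\nu := \E N_1(A),
$$
where $C_0$ is a sufficiently large absolute constant, and we assume that $\s(A) \le \tau^2$. The
notation $a \lesssim_\d b$ means $a \le \d^{-C} b$, with $C$ not depending on $C_0$. Write
$$
A = \Gamma + \Delta,
$$
where $\Gamma$ contains the \emph{large} entries, those with $|A_e|>\tau$, and $\Delta$ contains the
others.

Let $\cS$ contain each position independently with probability $\eta$, and let $A'$ be a copy of $A$,
with $A$, $A'$ and $\cS$ independent. The matrix $\hat A := A_{\cS^c} + A'_{\cS}$ has the same law as
$A$. Let $\FF$ be the sigma-algebra generated by $\cS$ and $\hat A$. Given $\FF$, the hidden entries
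$A_e$, $e \in \cS$, are independent and have their original laws.

\subsection{A stable set of rows}
Let $\hat I := I(\hat A)$ be the set from Proposition~\ref{prop: rows}, so that
$\E|\hat I| \lesssim_\d \nu$. Put
$$
I_* := \big\{ i : \; \P\{ i \in \hat I \mid A \} \ge \d \big\}.
$$

\begin{lemma}[Outside the stable set]\label{lem: stable}
We have $\|A_{I_*^c}\| \le 1 + C\d$.
\end{lemma}

\begin{proof}
Condition on $A$. Let $s := \|A_{I_*^c}\|$, which we may assume positive. Choose unit vectors with
$A_{I_*^c} y = sx$; then $x$ vanishes on $I_*$. The matrix $E := \hat A - (1-\eta)A$ has independent
mean zero entries with variances at most $\eta(A_{ij}^2 + v_{ij})$. The columns of $A_{I_*^c}$ have
norm at most $s$, so $\E \|E_{I_*^c} y\|_2^2 \le \eta(s^2+1)$. By Proposition~\ref{prop: rows},
$$
1 + C\d \ge x^\tran \hat A_{\hat I^c} \, y
\ge (1-\eta) s \sum_{i \notin \hat I} x_i^2 - \|E_{I_*^c} y\|_2.
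$$
Taking expectations gives $1 + C\d \ge (1-\eta)(1-\d)s - \d(s+1)$, and the lemma follows.
\end{proof}

\subsection{Repairing lines that depend on the matrix}
Let $\hat K$ be an $\FF$-measurable set of lines. We say that a line $i$ is \emph{seen} by $\hat K$
if $\P\{i \in \hat K \mid A\} \ge \d/4$. The next lemma shows that seen lines are about as cheap to
repair as lines fixed in advance.

\begin{lemma}[Seen lines]\label{lem: seen}
There is a random variable $\Xi \ge 0$ with $\E \Xi \lesssim \tau^2 \E|\hat K|$ such that the
following holds almost surely. Let $X$ be $A_{I \times J}$ or $\Delta_{I \times J}$, where all rows in
$I$ are seen by $\hat K$ and $J$ is arbitrary. Then
\begin{enumerate}[(a)]
\item $R_{15\d}(X) \lesssim_\d \Xi + |I|$;
\item if all lines of $X$ have norm at most $\rho$, then $R_{15\d}(X) \lesssim_\d \Xi$.
\end{enumerate}
The same holds with the roles of rows and columns exchanged.
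\end{lemma}

\begin{proof}
Let $B$ consist of the entries $A_e$, $e \in \cS$, that lie on the lines in $\hat K$. Apply
Proposition~\ref{prop: dual} to $B$ conditionally on $\FF$. It gives a random variable $\Xi_0$ with
$\E \Xi_0 \lesssim \tau^{-2} \s(A)^2 \E|\hat K| \le \tau^2 \E|\hat K|$. Let $\Xi := \E[\Xi_0 \mid A]$.

Now condition on $A$. Fix $X$, $Z$, $\lambda$ and write $\psi_e = \psi_e(X)$. For $i \in I$ put
$$
\kappa_i := \frac{(\d/4) \ind_{i \in \hat K}}{\P\{i \in \hat K \mid A\}} \in [0,1], \qquad
Y_i := \sum_{j: \, ij \in \cS} \psi_{ij}.
$$
The sum $\sum_i \kappa_i Y_i$ is at most the sum of $Y_i$ over the rows $i \in I \cap \hat K$ with
$Y_i>0$. By Proposition~\ref{prop: dual}, this is at most
$\Xi_0 + C\tau\|Z\|_* + C\tau^2\|\lambda\|_1$. On the other hand, bounding the covariance of $\kappa_i$
and $Y_i$ by the standard deviation of $Y_i$, we get
$$
\E[\kappa_i Y_i \mid A] \ge \frac{\d\eta}{4} \sum_j \psi_{ij} - \Big( \sum_j \psi_{ij}^2 \Big)^{1/2}.
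$$
Note that $\d\eta/4 = 1/L$. If $C_0$ is large enough, we conclude that
\begin{equation}\label{eq: sampled}
\sum_e \psi_e \le L\Xi + \frac\d2 \|Z\|_* + \frac{\rho^2}{2} \|\lambda\|_1
+ L \sum_{i \in I} \Big( \sum_j \psi_{ij}^2 \Big)^{1/2}.
\end{equation}
By Lemma~\ref{lem: rounding}, it is enough to bound $\Phi := \Phi_{\d,\rho}(X)$.

(b) The constraints on the lines hold automatically, so we may take $\lambda=0$ in
\eqref{eq: dual entries}. Then $|\psi_e| \le |X_e Z_e|$. By \eqref{eq: mixed}, the last term in
\eqref{eq: sampled} is at most $L\rho\|Z\|_* = \d\|Z\|_*/2$. Hence $\Phi \le L\Xi$.

(a) Let $\alpha$ and $(Z,\lambda)$ be optimal, and let $X' := (1-\alpha) \circ X$. By
\eqref{eq: saddle},
$$
\psi_e = X'_e Z_e + b_e, \qquad b_e := \alpha_e + (1-\alpha_e)(\lambda_i+\lambda_j) X_e^2 \ge 0.
$$
Since $\psi_e \le 1$, we have $|\psi_e| \le |X'_e Z_e| + \min(b_e,1) \le |X'_e Z_e| + \sqrt{b_e}$. The
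constraints show that the columns of $X'$ have norm at most $\rho$, and that
$\sum_e b_e \le \Phi + \rho^2\|\lambda\|_1$. So the last term in \eqref{eq: sampled} is at most
$$
L\rho\|Z\|_* + L \big( |I| (\Phi + \rho^2\|\lambda\|_1) \big)^{1/2}
\le \frac\d2 \|Z\|_* + \frac{\Phi + \rho^2\|\lambda\|_1}{2} + \frac{L^2|I|}{2}.
$$
The left side of \eqref{eq: sampled} equals $\Phi + \d\|Z\|_* + \rho^2\|\lambda\|_1$. Hence
$\Phi \le 2L\Xi + L^2|I|$.
\end{proof}

\section{Clusters of large entries, and completing the proof of Theorem~\ref{thm: main}}\label{s: main}

We keep the setting of Section~\ref{s: resampling}. We view $\Gamma$ also as a graph on the lines,
whose edges are the large entries. By Chebyshev's inequality, every line $i$ satisfies
\begin{equation}\label{eq: subcritical}
\sum_{e \ni i} \P\{e \in \Gamma\} \le \s(A)^2/\tau^2 \le \tau^2.
\end{equation}
Let $r$ be the least integer with $(1-\eta)^{r-1} < 3\d/4$; thus $r \lesssim_\d 1$. A \emph{cluster}
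is a connected component of $\Gamma$ with at most $r$ vertices.

\subsection{One deletion per cluster}

\begin{lemma}[Clusters]\label{lem: clusters}
Let $\Gamma_0$ be the restriction of $\Gamma$ to the union of all clusters. Then
$$
\E \big( R_{1+\d}(\Gamma_0) - N_1(A) \big)_+ \lesssim_\d \tau^2 \nu.
$$
\end{lemma}

\begin{proof}
Call a cluster bad if its block of $\Gamma$ has norm larger than $1+\d$. Call it stubborn if it is
bad and its norm stays larger than $1+\d$ after any single entry is zeroed out. Let $\beta$ and
$\beta'$ be the numbers of bad and stubborn clusters. The matrix $\Gamma_0$ is block diagonal, so
$$
R_{1+\d}(\Gamma_0) \le \beta + r^2 \beta'.
$$

Let the columns of $U$ and $V$ be top left and right singular vectors of the bad clusters, one pair
for each. They are orthonormal, and $U^\tran \Gamma V$ is diagonal with entries larger than $1+\d$. By
\eqref{eq: weyl},
$$
\beta \le N_1(A) + \d^{-2} \|U^\tran \Delta V\|_F^2.
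$$
The last norm is at most the Frobenius norm of the rows of $\Delta$ that lie in bad clusters. Since
$\E[\Delta_{ij}^2 \mid \Gamma] \le v_{ij}$, we get
$\E(\beta - N_1(A))_+ \le \d^{-2} r \tau^4 \E\beta$. For large $C_0$ this gives $\E\beta \le 2\nu$, and
then $\E(\beta - N_1(A))_+ \lesssim_\d \tau^2\nu$.

Let $\EE_e$ be the event that, after the entry $e$ of $\Gamma$ is set to zero, an endpoint of $e$
lies in a bad cluster. This event is independent of $A_e$. It holds for every edge $e$ of a stubborn
cluster. Since $\P\{e \notin \Gamma\} \ge 1/2$, we have
$\P(\EE_e) \le 2\P(\EE_e \cap \{e \notin \Gamma\})$, and therefore
$$
\E\beta' \le 2 \sum_e \P\{e \in \Gamma\} \,
\P\{\text{an endpoint of $e$ lies in a bad cluster of } \Gamma\}.
$$
By \eqref{eq: subcritical}, this is at most $2r\tau^2 \E\beta \lesssim_\d \tau^2\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}
We will detach the clusters that meet $I_*$ from the rest of the matrix, at a negligible cost.

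\medskip
{\bf Step 1: Most rows of $I_*$ lie in clusters.}
Fix an ordering of the edges. To explore a graph from a vertex $i$, start with the set $\{i\}$ and
repeatedly add the other endpoint of the first edge that leaves the current set. Stop when the set
has $r$ vertices or no edge leaves it. Let $T_i$ and $\hat T_i$ be the results for the graphs $\Gamma$
and $\Gamma \setminus \cS$. The sets $\hat T_i$ are $\FF$-measurable, and so is
$$
\hat K_0 := \bigcup_{i \in \hat I} \hat T_i, \qquad \text{which satisfies} \quad
\E|\hat K_0| \lesssim_\d \nu.
$$

Let $\EE_i$ be the event that $i \in \hat I$ and some edge of $\Gamma \cap \cS$ touches $\hat T_i$.
Conditioning on $\FF$ and using \eqref{eq: subcritical}, we get
$\sum_i \P(\EE_i) \le r\tau^2 \E|\hat I|$. Hence the set
$$
H_0 := \big\{ i \in I_* : \; \P(\EE_i \mid A) > \d/4 \big\}
$$
satisfies $\E|H_0| \lesssim_\d \tau^2\nu$.

Let $i \in I_* \setminus H_0$. Given $A$, the event $\{i \in \hat I\} \setminus \EE_i$ has probability
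at least $3\d/4$. On this event the two explorations from $i$ coincide. So $T_i \subset \hat K_0$, and
the $|T_i|-1$ edges used to explore $\Gamma$ avoid $\cS$. It follows that
$(1-\eta)^{|T_i|-1} \ge 3\d/4$. Thus $|T_i|<r$, and $T_i$ is a cluster. Let $K$ be the union of these
clusters over $i \in I_* \setminus H_0$. We have shown that
\begin{equation}\label{eq: K seen}
\P\{i \in \hat K_0 \mid A\} \ge 3\d/4 \quad \text{for all } i \in K.
\end{equation}
In particular, $\E|K| \lesssim_\d \nu$.

\medskip
{\bf Step 2: The small entries on $K$ have little mass.}
For a line $i$, let $m_i := \sum_{e \ni i} \Delta_e^2$ and
$Y_i := \sum_{e \ni i, \, e \in \cS} \Delta_e^2$. Given $A$, the variable $Y_i$ has mean $\eta m_i$
and variance at most $\eta\tau^2 m_i$. By \eqref{eq: K seen}, each $i \in K$ satisfies
$$
\E[\ind_{i \in \hat K_0} Y_i \mid A] \ge \tfrac34 \d\eta m_i - \tau\sqrt{\eta m_i}
\ge \tfrac12 \d\eta m_i - \tau^2/\d.
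$$
On the other hand, conditioning on $\FF$ gives $\E \sum_{i \in \hat K_0} Y_i \le \tau^4 \E|\hat K_0|$.
Hence $\E \sum_{i \in K} m_i \lesssim_\d \tau^2\nu$. Define
$$
H_1 := \{ i \in K : m_i > \rho^2 \}, \qquad
H_2 := \Big\{ j \notin K : \sum_{i \in K \setminus H_1} \Delta_{ij}^2 > \rho^2 \Big\}.
$$
Each of these sets has at most $\rho^{-2} \sum_{i \in K} m_i$ elements. So
$H := H_0 \cup H_1 \cup H_2$ satisfies
\begin{equation}\label{eq: H small}
\E|H| \lesssim_\d \tau^2\nu.
\end{equation}

\medskip
{\bf Step 3: All lines of $K \cup H$ are seen.}
Consider the $\FF$-measurable sets
$$
\hat K_1 := \{ i \in \hat K_0 : m_i - Y_i \le \rho^2 \}, \qquad
\hat K_2 := \Big\{ j : \sum_{i \in \hat K_1, \; ij \notin \cS} \Delta_{ij}^2 \ge \frac{\d\rho^2}{4} \Big\},
$$
and let $\hat K := \hat K_0 \cup \hat K_2$. We have $|\hat K_2| \le 4|\hat K_0|/\d$, so
$\E|\hat K| \lesssim_\d \nu$. The lines of $K$ are seen by $\hat K$ because of \eqref{eq: K seen}. Those
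of $H_0$ are seen because $\hat I \subset \hat K$.

Let $j \in H_2$, and let $\mu > \rho^2$ be the sum in the definition of $H_2$. Keep only those terms
of this sum for which $i \in \hat K_0$ and $ij \notin \cS$; these $i$ belong to $\hat K_1$. Given $A$,
the result lies in $[0,\mu]$ and has mean at least $(3\d/4-\eta)\mu \ge \d\mu/2$. So it is at least
$\d\mu/4$ with probability at least $\d/4$, and in that case $j \in \hat K_2$. Thus $j$ is seen too.

\medskip
{\bf Step 4: Assembling the pieces.}
Let $K' := K \setminus H$, and let $O$ be the set of lines outside $K \cup H$. In a product of two
sets of lines, we take the rows of the first set and the columns of the second. No large entry joins
$K$ to its complement. So $A$ is the sum of the following matrices with disjoint supports:
$$
A_{H \times [n]}, \quad A_{H^c \times H}, \quad \Delta_{K' \times H^c}, \quad \Delta_{O \times K'},
\quad A_{O \times O} + \Gamma_{K' \times K'}.
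$$
Part (a) of Lemma~\ref{lem: seen} applies to the first two. By the definitions of $H_1$ and $H_2$,
part (b) applies to the next two. The last matrix is block diagonal. Since $I_* \subset K \cup H$, its
first block has norm at most $1+C\d$ by Lemma~\ref{lem: stable}. Its second block is a submatrix of
$\Gamma_0$. Altogether, with a larger $C$,
$$
R_{1+C\d}(A) \le R_{1+\d}(\Gamma_0) + \d^{-C} (\Xi + |H|).
$$
Lemmas~\ref{lem: seen} and \ref{lem: clusters} and \eqref{eq: H small} now give
$$
\E \big( R_{1+C\d}(A) - N_1(A) \big)_+ \lesssim_\d \tau^2\nu.
$$
Choose $C_0$ so large that this bound is at most $\d\nu$. Applying the result to $A/t$, with $\d$
divided by a large absolute constant, proves Theorem~\ref{thm: main}. \qed

\section{Bounded variances: proof of Theorem~\ref{thm: lines}}\label{s: flat}

In this section $A$ is $n \times n$, with independent entries of zero mean and variance at most $1$.
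We have to count the large singular values, and to turn a bound in expectation into a bound with
exponentially high probability.

\subsection{Counting the singular values}
We use \cite[Theorem~2.5]{BBK} with $q = \kappa = 1$, combined with the Ihara--Bass formula
\cite[Lemma~4.1]{BBK}. Together they state the following.

\begin{theorem}[Benaych-Georges--Bordenave--Knowles]\label{thm: BBK}
Let $H$ be a real symmetric $N \times N$ matrix with zero diagonal and independent mean zero entries
above it. Assume $|H_{ij}| \le 1$ and $\E H_{ij}^2 \le 1/N$. For $x>1$, define the matrix $G(x)$ by
$$
G(x)_{ii} := 1 + \sum_j \frac{H_{ij}^2}{x^2 - H_{ij}^2}, \qquad
G(x)_{ij} := -\frac{x H_{ij}}{x^2 - H_{ij}^2} \quad (i \ne j).
$$
For every $x_0>1$, with probability at least $1 - CN^{3 - c\ln x_0}$, the matrix $G(x)$ is invertible
for all $x \ge x_0$.
\end{theorem}

The next argument adapts the proof of \cite[Proposition~4.2]{BBK}.

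\begin{lemma}[Singular values and heavy lines]\label{lem: count}
For every $c_0>0$ there is $C_1$ with the following property. Let $t \ge \sqrt n$, and let $h$ be the
number of lines of $A$ with norm larger than $t$. Then $\E N_{C_1 t}(A) \le 2\E h + c_0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ contain the entries of $A$ of magnitude larger than $t$. Then $\rank\Gamma \le h$. The
entries of $\E\Gamma$ are at most $1/t$ in magnitude, so $\|\E\Gamma\| \le t$. Write
$A = 2tB + \Gamma - \E\Gamma$. The matrix
$H := \left( \begin{smallmatrix} 0 & B \\ B^\tran & 0 \end{smallmatrix} \right)$ satisfies the
assumptions of Theorem~\ref{thm: BBK} with $N = 2n$. Let $d_i := \sum_j H_{ij}^2$. If the line $i$ of
$A$ has norm at most $t$, then $d_i \le 1$.

Choose $x_0 \ge 2$, depending only on $c_0$, so that the failure probability in
Theorem~\ref{thm: BBK} is at most $c_0/n$. On the good event $G(x_0)$ is positive definite, since
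$G(x) \to \Id$ as $x \to \infty$. The matrix $x_0 G(x_0) + H$ has diagonal entries at most $x_0 + d_i$
and off-diagonal entries of magnitude at most $H_{ij}^2$. Hence
$$
H \preceq x_0 G(x_0) + H \preceq \diag(x_0 + 2d_i),
$$
and so $N_{x_0+2}(B) \le h$. By \eqref{eq: weyl}, $N_{(2x_0+5)t}(A) \le 2h$. On the bad event we use
the trivial bound $n$.
\end{proof}

\subsection{All small submatrices at once}
With bounded variances, a single scale and a union bound can replace Proposition~\ref{prop: dual}.

\begin{lemma}[Small submatrices]\label{lem: submatrices}
Let $1 \le k \le n$ be an integer and $L>1$. With probability at least $1 - (3\ee^2/L^2)^{4k}$, we
have
$$
R_{240 L \sqrt n}(A_{I \times J}) \le 240k \quad \text{for all } I,J \text{ with } |I|,|J| \le k.
$$
\end{lemma}

\begin{proof}
Let $B := A/(L\sqrt n)$. Consider nonnegative integers $W_i$, indexed by the lines, with
$\sum_i W_i \le 4k$, together with signs $\xi_i$ on the lines where $W_i>0$. There are at most
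$\binom{2n+4k}{4k} 2^{4k} \le (3\ee n/k)^{4k}$ such pairs $(W,\xi)$. For a fixed pair, the variables
$z_e := \xi_i \xi_j B_e \sqrt{W_i W_j}$ satisfy $\sum_e \E z_e^2 \le 4k^2/(L^2 n)$. Using
\eqref{eq: mgf} with $\ee^{2\theta} = L^2 n/k$, we get
$$
\P\Big\{ \sum_e \varphi(z_e) > 8k \Big\} \le \Big( \frac{\ee k}{L^2 n} \Big)^{4k}.
$$
So with the stated probability, $\sum_e \varphi(z_e) \le 8k$ for all pairs. Assume that this holds.

Let $X := B_{I \times J}$, viewed as an $|I| \times |J|$ matrix, and let
$\|Z\|_* + \|\lambda\|_1 \le k$. By \eqref{eq: weights}, the integers
$W_i := \max(1, \lceil w_i \rceil)$, $i \in I \cup J$, add up to at most $4k$.
Lemma~\ref{lem: light heavy} with $c_e = 1$ gives $\sum_e \psi_e(X) \le 16k$. Since
$\psi(ax) \le a\psi(x)$ for $a \ge 1$, it follows that
$$
\sum_e \psi_e(X) \le 16 \max\big( k, \|Z\|_* + \|\lambda\|_1 \big) \quad \text{for all } Z,\lambda.
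$$
Thus $\Phi_{16,4}(X) \le 16k$ by \eqref{eq: dual entries}. Lemma~\ref{lem: rounding} completes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: lines}}
Let $c$ be the small constant in the statement, which we choose below. The constants hidden in
$\lesssim$ will not depend on it. Lemma~\ref{lem: count} gives a level $t_1 = C_1 t$ with
$\E N_{t_1}(A) \le 2c\e n + c$. We are free to increase $C_1$.

Suppose first that $\e n \le 240$. Theorem~\ref{thm: main} with $\d=1$ gives
$\P\{R_{2t_1}(A) \ge 1\} \le 1000c$. This is at most $\exp(-240)$ if $c$ is small, and we are done.

Now let $\e n > 240$ and $k := \lfloor \e n/240 \rfloor \ge \e n/480$. Apply
Proposition~\ref{prop: rows} to $A/t_1$ with $\d = 1/10$. It gives a set $I_0$ with
$\E|I_0| \lesssim ck$ and $\|A_{I_0^c}\| \le T := Ct_1$. Consider
$$
F := \sup_{\|Z\|_* \le ck/T} \; \sum_i \min\big( |\ip{A_i}{Z_i}|, 1 \big).
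$$
Changing the signs of rows of $Z$ preserves $\|Z\|_*$. So the rows outside $I_0$ contribute at most
$T\|Z\|_* \le ck$, and $\E F \lesssim ck$. The variable $F$ is a supremum of sums of independent
$[0,1]$-valued terms, so it is self-bounding. By \cite[Theorem~6.12]{BLM},
$\ln \E \ee^{\theta F} \le (\ee^\theta - 1) \E F$ for $\theta \ge 0$. Therefore, if $c$ is small,
$$
\P\{F \ge k/2\} \le (2\ee \, \E F/k)^{k/2} \le \tfrac13 \exp(-\e n).
$$

Suppose $F \le k/2$. Using again that $\psi(ax) \le a\psi(x)$ for $a \ge 1$, we see from
\eqref{eq: dual rows} that $D_{T/2c}(A) \le k/2$. By \eqref{eq: round rows}, there is a set $I$ of at
most $k$ rows with $\|A_{I^c \times [n]}\| \le T/c$. The same argument for $A^\tran$ gives a set $J$ of
at most $k$ columns with $\|A_{[n] \times J^c}\| \le T/c$. As in \cite{RV}, the triangle inequality
then yields
$$
\|A - A_{I \times J}\| \le \|A_{I^c \times [n]}\| + \|A_{I \times J^c}\| \le 2T/c.
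$$
Finally, apply Lemma~\ref{lem: submatrices} with an absolute constant $L$ so large that the failure
probability is at most $\frac13 \exp(-\e n)$. Then zeroing out at most $240k \le \e n$ entries inside
$I \times J$ leaves a matrix of norm at most $2T/c + 240L\sqrt n$. This is at most an absolute
constant times $t$. \qed

\begin{proof}[Proof of Theorem~\ref{thm: few} and Corollary~\ref{cor: bounded}]
A line has norm larger than $t$ with probability at most $n/t^2$. So Theorem~\ref{thm: lines} applies
with $t^2 = 2n/(c\e)$, which proves Theorem~\ref{thm: few}.

If $|A_{ij}| \le K\sqrt n$, the squared norm of a line divided by $K^2 n$ is a sum of independent
$[0,1]$-valued variables, with mean at most $1$. By Chernoff's inequality, it exceeds $u \ge 1$ with
probability at most $(\ee/u)^u$. This is at most $c\e/2$ for $u = C \ln\e^{-1}/\ln\ln\e^{-1}$. Apply
Theorem~\ref{thm: lines} with $t = K\sqrt{un}$.
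\end{proof}

\section{Further questions}

The arguments above leave a few problems open.

\begin{enumerate}[1.]
\item Theorem~\ref{thm: main} requires $t$ to be a large multiple of $\s(A)$. What happens
\emph{near the edge of the bulk}? Is $\E R_{(1+\d)t}(A) \le C(\d) \E N_t(A)$ for all $t \ge 2\s(A)$?

\item We did not optimize the \emph{dependence on $\d$}. Can the level $(1+\d)t$ be replaced by
$t + C\s(A)$, at the price of a constant factor in the number of entries?

\item Unlike the result of \cite{JSS}, our theorems do not come with an \emph{algorithm}. The
fractional problems are semidefinite programs, but we use Theorem~\ref{thm: KLS} only as an existence
statement, and Section~\ref{s: resampling} uses the laws of the entries. Can a set of entries as in
Theorem~\ref{thm: main} be found in polynomial time from $A$ alone?
\end{enumerate}

\end{document}
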